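\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SpK}{\mathrm{Sp}_{\mathrm{Ku}}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}
\newcommand{\qed}{\quad$\Box$\medskip}
\newcommand{\claim}[1]{\medskip{\bf Claim #1}.\quad}

\begin{document}

\begin{center}
{\large THE POSSIBLE NUMBERS OF BRANCHES OF\\
KUREPA TREES AND JECH--KUNEN TREES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\centerline{Abstract}
\small
Consider the set of numbers of branches of Kurepa trees, and the set of
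numbers of branches, above $\omega_1$, of all trees of size and height
$\omega_1$. We determine which pairs of sets can be forced to play these
roles. In ZFC the only restrictions are that the first set is contained in the
second and that both are closed under suprema of at most $\omega_1$ elements.
Under CH the only further restrictions are that the second set contains
$2^{\omega_1}$ and is closed under $\mu\mapsto\mu^\omega$. In particular we
find all possible spectra of Jech--Kunen trees in models without Kurepa trees.
An inaccessible cardinal is used only when it is necessary.
\end{quote}

A tree is a poset in which the predecessors of each node are well ordered. We
write $T_\alpha$ for level $\alpha$ of a tree $T$. An \emph{$\omega_1$--tree}
is a tree whose size and height are both $\omega_1$, and it is \emph{thin} if
its levels are countable. A \emph{branch} is a chain $b$ meeting every level.
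We regard $b$ as a function, $b(\alpha)$ being its node in $T_\alpha$, and
${\cal B}(T)$ denotes the set of branches. A \emph{Kurepa tree} is a thin
$\omega_1$--tree with more than $\omega_1$ branches. A \emph{Jech--Kunen tree}
is an $\omega_1$--tree $T$ with $\omega_1<|{\cal B}(T)|<2^{\omega_1}$. Put
\begin{align*}
\SpK&=\{|{\cal B}(T)|:T\mbox{ is a Kurepa tree}\},\\
\Sp&=\{|{\cal B}(T)|:T\mbox{ is an $\omega_1$--tree and }|{\cal B}(T)|>\omega_1\}.
\end{align*}
The numbers of branches of Jech--Kunen trees form the set
$\Sp\smallsetminus\{2^{\omega_1}\}$.

\medskip

Silver [Si] obtained a model without Kurepa trees from an inaccessible
cardinal, and in Mitchell's model [Mi] even $\Sp$ is empty. Under CH plus
$2^{\omega_1}>\omega_2$, Jech [Je] showed that Jech--Kunen trees can exist, and
Kunen showed that they need not (see [Ju, Theorem 4.8]).

Jin and Shelah separated the two notions under the same cardinal arithmetic. In
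[JS] there are Kurepa trees but no Jech--Kunen trees. In [SJ] there is a
Jech--Kunen tree but no Kurepa tree, and a second model of [SJ] has, still
without Kurepa trees, $\omega_1$ Jech--Kunen trees with different numbers of
branches. That paper does not determine $\Sp$ in its models.

Po\'or [P] gave a sufficient condition for a set to become $\SpK$ in a forcing
extension, and Po\'or and Shelah [PS] characterized these sets. They also
proved that $\omega_2\in\SpK$ unless $\omega_2$ is inaccessible in $L$. They
remark that, given GCH and an additional closure assumption, the Jech--Kunen
trees of their model have the same numbers of branches as its Kurepa trees,
apart from $2^{\omega_1}$. Thus the two sets are not controlled separately
there.

We determine all possibilities for the pair $(\SpK,\Sp)$, together with
$2^{\omega_1}$. Lemma \ref{nec} lists the evident restrictions. Theorem
\ref{thmCH} shows that there are no others under CH. Its case $\SpK=\emptyset$
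extends the theorems of [SJ] to every spectrum that is possible at all. Theorem
\ref{thmZFC} removes CH, and shows that the restrictions which Lemma \ref{nec}
derives from CH then disappear. Its proof needs a different forcing, with
finite conditions.

\medskip

For forcing we follow [K]. The ground model is a countable transitive model $M$
of ZFC. A tree to be analysed in an extension is assumed to have $\omega_1$ as
its underlying set. We begin with the restrictions. The use of countable
products in (2) is noted in [PS].

\begin{lemma}\label{nec}
{\rm(1)} $\SpK\subseteq\Sp\subseteq[\omega_2,2^{\omega_1}]$, and each of the
two sets contains the supremum of each of its nonempty subsets of size at most
$\omega_1$.

{\rm(2)} Under CH, $2^{\omega_1}\in\Sp$, and $\mu\in\Sp$ implies
$\mu^\omega\in\Sp$.
\end{lemma}

\pf Given trees $T^i$ for $i<\omega_1$, attach $T^i$ above the $i$--th node of
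a chain of length $\omega_1$. The resulting tree has
$1+\sum_i|{\cal B}(T^i)|$ branches, and it is thin if all $T^i$ are. Under CH,
both $2^{<\omega_1}$ and $\bigcup_\alpha(T_\alpha)^\omega$, ordered
coordinatewise, are $\omega_1$--trees. They have $2^{\omega_1}$ and
$|{\cal B}(T)|^\omega$ branches. \qed

Call a triple $(\kappa,K,J)$ \emph{admissible} if
\begin{itemize}
\item $K\subseteq J$ are sets of cardinals $\geq\kappa$;
\item each of $K$ and $J$ contains the supremum of each of its nonempty subsets
of size less than $\kappa$;
\item either $\kappa$ is strongly inaccessible, or
$\kappa=\omega_2=2^{\omega_1}$ and $\kappa\in K$.
\end{itemize}
From now on $M$ satisfies CH and $(\kappa,K,J)$ is admissible in $M$. The
cardinal $\kappa$ will become $\omega_2$, and $K$ and $J$ will become $\SpK$
and $\Sp$.

The next lemma is standard. Its second part is the argument of Silver and Kunen.
A \emph{copy of $2^{<\omega_1}$} in a tree is the range of a map from
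$2^{<\omega_1}$ preserving order and incomparability.

\begin{lemma}\label{std}
{\rm(1)} If $H_0\times H_1$ is generic over a model $W$, then every subset of
$W$ which lies in $W[H_0]\cap W[H_1]$ lies in $W$.

{\rm(2)} If an $\omega_1$--closed forcing adds a branch to an $\omega_1$--tree
$S$, then $S$ contains a copy of $2^{<\omega_1}$. A tree containing such a copy
has $2^{\omega_1}$ branches and is not thin.
\end{lemma}

We define the first forcing. For $\mu\in J$ let $X_\mu=\{\mu\}\times\mu$, and
for $I\subseteq J$ let $X_I=\bigcup_{\mu\in I}X_\mu$. An element $x$ of $X_\mu$
is a \emph{point} of \emph{type} $\tau(x)=\mu$. The type $\mu$ and its points
are called \emph{thin} if $\mu\in K$, and \emph{wide} otherwise. For
$Y\subseteq X_\mu$ let $\QQ_\mu(Y)$ consist of all $\langle\alpha,t,e,f\rangle$
such that

(1) $\alpha<\omega_1$, and $t$ is a nonempty countable subset of
${}^{\leq\alpha}\omega_1$, closed under initial segments, in which every node
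has an extension of length $\alpha$;

(2) $e\subseteq{}^{\leq\alpha}\omega_1\smallsetminus t$, with equality if $\mu$
is thin, and with $e$ countable if $\mu$ is wide;

(3) $f$ is a countable partial function from $Y$ into the top level of $t$.

\noindent In a stronger condition the height $\alpha$ and the sets $t$, $e$,
$\dom(f)$ may grow, and each $f(x)$ is end--extended. The generic tree $T^\mu$
is the union of the sets $t$, so $e$ lists nodes excluded from it. The values
$f(x)$ determine a branch $b_x$. For thin $\mu$ this is Stewart's forcing [St],
which is also used in [P] and [PS]. For wide $\mu$ it gives a generic version
of the pruned trees of [SJ]; the possibility of forcing those trees is
mentioned in the concluding remarks there.

For $I\subseteq J$ and $Y\subseteq X_I$ let $\QQ(I,Y)$ be the product with
countable supports of the posets $\QQ_\mu(Y\cap X_\mu)$, $\mu\in I$. In a model
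containing the trees, let $\RR(Y)$ be the product with countable supports of
the trees $T^{\tau(x)}$, $x\in Y$. Let $Lv(\gamma)$ be the L\'evy collapse,
with countable conditions, of the ordinals below $\gamma$ to $\omega_1$.

\begin{lemma}\label{basic}
$\QQ(I,Y)$ is $\omega_1$--closed, and any $\kappa$ of its conditions include
$\kappa$ pairwise compatible ones. If $Z,Y\subseteq X_I$ are disjoint, then
$\QQ(I,Z\cup Y)$ embeds densely in $\QQ(I,Z)*\dot\RR(Y)$.
\end{lemma}

\pf Let $\langle\alpha_n,t_n,e_n,f_n\rangle$ be decreasing in one factor. If
the heights stabilize, take unions. Otherwise let $\delta$ be their supremum.
Let $U$ be a countable set of sequences of length $\delta$ whose proper initial
segments lie in $\bigcup_nt_n$. Choose $U$ to contain every $\bigcup_nf_n(x)$
and an extension of every node of $\bigcup_nt_n$. There is then a lower bound
of height $\delta$ with top level $U$. We shall use the freedom here: $U$ may
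include countably many further such sequences, and any one sequence of length
$\delta$ outside $U$ may be put into $e$.

Given $\kappa$ conditions, use CH and the $\Delta$--system lemma to find
$\kappa$ of them which have the same $\langle\alpha,t,e\rangle$ at common
coordinates and the same values at common points. These are pairwise
compatible.

Finally, by closure, a condition in $\QQ(I,Z)$ can be strengthened to decide a
name for a member $q$ of $\RR(Y)$ and to contain all the nodes $q(x)$.
Extending these nodes to the top levels gives the required density. \qed

\begin{lemma}\label{exactCH}
After forcing with $Lv(\kappa)\times\QQ(J,X_J)$, the branches of $T^\mu$ are
exactly the $b_x$, $x\in X_\mu$, and these are distinct.
\end{lemma}

\pf Distinctness follows by density. Suppose $p$ forces that $\dot b$ is
another branch. Build a decreasing sequence $p_n\leq p$ whose $\mu$--th
coordinates $\langle\alpha_n,t_n,e_n,f_n\rangle$ have strictly increasing
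heights. Arrange that $f_n$ is onto the top level of $t_n$, that $p_{n+1}$
decides $\dot b(\alpha_n)$, and that for each $x\in\dom(f_n)$ it forces
$\dot b(\alpha_{n+1})\neq b_x(\alpha_{n+1})$. The union $u$ of the decided
nodes differs from every $\bigcup_nf_n(x)$. Take a lower bound whose top level
consists of the latter sequences and which excludes $u$. It forces that
$\dot b$ has no node at level $\sup_n\alpha_n$, a contradiction. \qed

For the next three lemmas fix $\gamma<\kappa$, $I\subseteq J$ and
$Z\subseteq X_I$ in $M$, with $|I|,|Z|<\kappa$. Put $Y=X_I\smallsetminus Z$ and
$\WW=Lv(\gamma)\times\QQ(I,Z)$. Let $W$ be a $\WW$--generic extension of $M$,
let $H$ be $\RR(Y)$--generic over $W$, and let $S\in W$ be an $\omega_1$--tree.
By Lemma \ref{basic}, $W[H]$ has no countable sequences of elements of $M$ that
are not in $M$. Write $H_a=H\cap\RR(a)$. A set $a\subseteq Y$ \emph{supports} a
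branch $b$ if $b\in W[H_a]$.

When there are no wide types, the following lemma corresponds to the key lemma
of [PS]. The Cantor tree of conditions comes from [SJ].

\begin{lemma}\label{thinCH}
If $S$ is thin, then every branch of $S$ in $W[H]$ is supported by a finite set
of thin points.
\end{lemma}

\pf Work in $M$, with conditions $\langle w,q\rangle$ of $\WW*\dot\RR(Y)$ in
which $q\in M$ and the nodes $q(x)$ belong to the trees of $w$. Suppose some
condition forces that $\dot S$ is thin and $\dot b$ is a counterexample, and
work below it. If $F$ is a finite set of thin points, then $\dot b$ is new over
$W[H_F]$. Hence:

\smallskip
$(\dagger)$ for every $\langle w,q\rangle$ there are $w'\leq w$ and
$q^0,q^1\leq q$ such that $q^0\res F=q^1\res F$, and $\langle w',q^0\rangle$
and $\langle w',q^1\rangle$ force different values on some $\dot b(\beta)$.
\smallskip

We construct a decreasing sequence $w_n$, conditions $\langle w_n,q_s\rangle$
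for $s\in2^n$, and an increasing sequence of finite sets $F_n$ of thin points,
such that

(1) the $q_s$ with $s\in2^n$ have a common domain containing $F_n$, their
values are on the top levels of the trees of $w_n$, each of these trees is
higher in $w_{n+1}$, and $q_{s^\frown i}\leq q_s$;

(2) $\langle w_{n+1},q_{s^\frown i}\rangle$ forces
$\dot b(\beta_s)=u_{s^\frown i}$, where $u_{s^\frown0}\neq u_{s^\frown1}$;

(3) if $x\in F_k$ and $n\geq k$, then $q_s(x)$, for $s\in2^n$, depends only on
$s\res k$;

(4) every thin point in the domains belongs to some $F_k$.

To pass from $n$ to $n+1$, apply $(\dagger)$ with $F_n$ to each $s\in2^n$ in
turn. After each application, copy the new value at $x\in F_n$ to all current
conditions which by (3) must share it. This only strengthens them. At the end
enlarge the domains and the heights, and extend all values to the top,
extending equal values at a point equally. Bookkeeping gives (4).

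For $y\in2^\omega$ put $q_y(x)=\bigcup_nq_{y\upharpoonright n}(x)$. For each
$x$, the fibres of the map $y\mapsto q_y(x)$ are closed. Only countably many of
them have nonempty interior, and for thin $x$ all of them are open, by (3) and
(4). Take a lower bound of the $w_n$ whose trees contain all the values
$q_y(x)$ whose fibres have nonempty interior. Extend it to $w^*$ deciding the
countable tree $\bigcup_{\alpha\leq\eta}\dot S_\alpha$, where $\eta$ is above
all $\beta_s$.

For wide $x$, the condition $w^*$ excludes countably many nodes from
$T^{\tau(x)}$, and each of them is $q_y(x)$ only for a nowhere dense set of
$y$. By (2), each node of level $\eta$ of $\dot S$ lies above all the
$u_{y\upharpoonright n}$, $n\geq1$, for at most one $y$. By the Baire category
theorem there is $y$ such that no $q_y(x)$ is excluded and no node of level
$\eta$ lies above all the $u_{y\upharpoonright n}$.

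For each wide $x$, add $q_y(x)$ to the appropriate tree of $w^*$. If it is
below the top level, continue it to the top through an immediate successor that
has no excluded extension. Such a successor exists because only countably many
nodes are excluded. The resulting condition, together with $q_y$, extends every
$\langle w_n,q_{y\upharpoonright n}\rangle$. It leaves no possible value for
$\dot b(\eta)$. \qed

\begin{lemma}\label{ctble}
If $S$ contains no copy of $2^{<\omega_1}$ in $W[H]$, then every branch of $S$
in $W[H]$ has a countable support.
\end{lemma}

\pf Suppose $p\in H$ forces that $\dot b$ is a branch with no countable
support. In $W$ the poset $\RR(Y)$ has the $\omega_2$--c.c. So we may take
$\dot b$ to be an $\RR(A)$--name, where $\dom(p)\subseteq A$ and
$|A|\leq\omega_1$. In $W$ choose a type--preserving injection $x\mapsto x'$
from $A$ into $Y\smallsetminus A$.

Let $c:A\smallsetminus\dom(p)\to2$ be generic over $W[H]$ for countable
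conditions. Let $\pi_c$ interchange $x$ and $x'$ whenever $c(x)=1$. In $W[c]$
this is an automorphism of $\RR(Y)$, and $H$ is generic over $W[c]$. Hence
$\pi_cH$ is generic over $W$ and contains $p$. Let $d$ be the value of $\dot b$
under $\pi_cH$. By Lemma \ref{std}(2), $d\in W[H]$. So some countable
$c_0\subseteq c$ forces over $W[H]$ that this value is $d$.

Let $\bar c$ agree with $c$ on $\dom(c_0)$ and with $1-c$ elsewhere. It is also
generic, so $d$ is the value of $\dot b$ under $\pi_{\bar c}H$ as well. Put
$a=\dom(p)\cup\dom(c_0)$. Then $\pi_c[A]\cap\pi_{\bar c}[A]=\pi_c[a]$, and
Lemma \ref{std}(1) gives $d\in W[c][H_{\pi_c[a]}]$. Since also $d\in W[H]$, the
same lemma gives
\[d\in W[H_{\pi_c[a]}]=W[(\pi_cH)_a].\]
This contradicts $p\in\pi_cH$. \qed

\begin{lemma}\label{copy}
Let $a$ be a countable support of a branch $b$ of $S$. Let $\cal C$ be a
countable family of subsets of $a$, none of which supports $b$. Then $S$ has
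branches $b^\xi$, for $\xi\in\prod_{x\in a}\tau(x)$, such that
$b^\xi\neq b^\zeta$ whenever $\{x:\xi(x)=\zeta(x)\}$ is contained in a member
of $\cal C$.
\end{lemma}

\pf Choose an $\RR(a)$--name $\dot b$ and $p\in H_a$, with domain $a$, forcing
that $\dot b$ is a branch supported by no member of $\cal C$. In $W$ choose
pairwise disjoint uncountable sets $Y(x,i)\subseteq Y\cap X_{\tau(x)}$ for
$x\in a$ and $i<\tau(x)$. By genericity each $Y(x,i)$ contains a point $z(x,i)$
whose generic branch passes through $p(x)$. The countable map
$x\mapsto z(x,\xi(x))$ is in $W$. So the branches indexed by its values give an
$\RR(a)$--generic filter containing $p$. Let $b^\xi$ be the value of $\dot b$
under this filter. If $b^\xi=b^\zeta$, then by Lemma \ref{std}(1) this branch
is supported by the points common to the two maps. These are the $z(x,\xi(x))$
with $\xi(x)=\zeta(x)$. The conclusion follows from the choice of $p$. \qed

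\begin{theorem}\label{thmCH}
Assume CH, and let $(\kappa,K,J)$ be admissible. Suppose that $J$ has a largest
element $\lambda$, that $\lambda^{<\kappa}=\lambda$, and that
$\mu^\omega\in J$ for all $\mu\in J$. Then some $\omega_1$--closed
$\kappa$--c.c.\ poset forces
\[{\rm CH},\quad\kappa=\omega_2,\quad2^{\omega_1}=\lambda,\quad
\SpK=K,\quad\Sp=J.\]
\end{theorem}

\pf Let $G$ be generic for $Lv(\kappa)\times\QQ(J,X_J)$. By Lemma \ref{basic}
this poset is $\omega_1$--closed and $\kappa$--c.c. So CH and $\kappa=\omega_2$
hold in $M[G]$, and the cardinals $\geq\kappa$ and their countable powers are
unchanged. The poset has size $\lambda$, so $2^{\omega_1}\leq\lambda$. Lemma
\ref{exactCH} gives $K\subseteq\SpK$ and $J\subseteq\Sp$, and hence
$2^{\omega_1}=\lambda$.

Let $S\in M[G]$ be an $\omega_1$--tree with $\theta\geq\kappa$ branches. We
must show that $\theta\in J$, and that $\theta\in K$ if $S$ is thin. If $S$
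contains a copy of $2^{<\omega_1}$, then $\theta=\lambda$ and $S$ is not thin.
Assume that it contains none.

By the chain condition, $S$ belongs to a model $W$ of the kind fixed above.
Moreover $M[G]$ is an extension of $W[H]$ by the rest of the collapse and
$\QQ(J\smallsetminus I,X_{J\smallsetminus I})$. This forcing is still
$\omega_1$--closed in $W[H]$, so all branches of $S$ are in $W[H]$.

For countable $a$, the model $W[H_a]$ is an extension of $M$ by a poset of size
less than $\kappa$. So $a$ supports at most $\kappa$ branches, and fewer than
$\kappa$ if $\kappa$ is inaccessible. In particular, if all branches are in
$W$, then $\kappa$ is not inaccessible and $\theta=\kappa\in K$. Assume that
some branch is not in $W$.

\claim{\ref{thmCH}.1} Every branch has a countable support whose points have
types $\leq\theta$. If $S$ is thin, this support can be taken to be a finite
set of thin points.

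Proof of Claim \ref{thmCH}.1:\quad Take a support $a$ from Lemma \ref{thinCH}
or Lemma \ref{ctble}, and let $c=\{x\in a:\tau(x)\leq\theta\}$. Suppose $c$ is
not a support. Apply Lemma \ref{copy} to $\{c\}$ and to the sequences which are
$0$ on $c$ and have a constant value below $\theta^+$ off $c$. This gives
$\theta^+$ branches, which is impossible.

\claim{\ref{thmCH}.2} If $S$ is thin, then $\theta\in K$.

Proof of Claim \ref{thmCH}.2:\quad The set $\{\mu\in I\cap K:\mu\leq\theta\}$
is nonempty, so its supremum $\nu$ is in $K$. There are at most $\nu$ finite
supports as in the first claim. Hence $\nu\leq\theta\leq\nu\cdot\kappa=\nu$.

\claim{\ref{thmCH}.3} $\theta\in J$.

Proof of Claim \ref{thmCH}.3:\quad Let
$\nu=\sup\{\mu\in I:\mu\leq\theta\}\in J$. Counting supports gives
$\nu\leq\theta\leq\nu^\omega$. If $\theta^\omega=\theta$, then
$\theta=\nu^\omega\in J$.

Otherwise let $\rho$ be least with $\rho^\omega>\theta$. Then
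$\kappa<\rho\leq\theta$, and $\rho$ has countable cofinality. Fix an increasing
sequence of infinite cardinals $\rho_n$ with supremum $\rho$. Let a branch $b$
have a support $a=\{x_k:k\in\omega\}$ as in the first claim, and put
\[a_n=\{x\in a:\tau(x)<\rho_n\}\cup\{x_k:k<n\}.\]
We show that some $a_n$ supports $b$. Suppose not. For $\eta\in\prod_n\rho_n$
let $\xi_\eta$ be $0$ on $a_0$, and for $x\in a_{n+1}\smallsetminus a_n$ let
$\xi_\eta(x)<\rho_n\leq\tau(x)$ code $\eta\res(n+1)$. If $\eta$ and $\eta'$
first differ at $n$, then $\xi_\eta$ and $\xi_{\eta'}$ agree only on $a_n$.
Lemma \ref{copy} then gives $\rho^\omega>\theta$ branches, a contradiction.

For those $n$ with $I\cap\rho_n\neq\emptyset$ put $\nu_n=\sup(I\cap\rho_n)$.
Then $\nu_n^\omega\in J$ and $\nu_n^\omega\leq\theta$. Counting the supports
$a_n$ shows that $\theta$ is the supremum of $\nu$ and the cardinals
$\nu_n^\omega$. So $\theta\in J$. \qed

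\bigskip

We now allow CH to fail in the extension. The countable products responsible
for Lemma \ref{nec}(2) must be avoided, so the trees and branches will be added
with finite conditions. Finite approximations to trees go back to Tennenbaum
[T]. The device of using countable sets of bounded order type as side
conditions is taken from Asper\'o's forcing for adding many clubs [A].

In $M$, let $\Theta$ be a set of \emph{types}, each declared \emph{thin} or
\emph{wide}. Let $X$ be a well ordered set of \emph{points}, with a type map
$\tau:X\to\Theta$, and put $X_I=\tau^{-1}[I]$. A \emph{node} is a tuple
$s=\langle\sigma,\alpha,i,n\rangle$ with $\sigma\in\Theta$,
$\alpha\leq i<\omega_1$ and $n\in\omega$, where $i=\alpha$ if $\sigma$ is thin.
It has type $\sigma$, \emph{level} $\alpha$ and \emph{rank} $\rk(s)=i$. It is
\emph{tame} if $n$ is even, and \emph{wild} otherwise.

A \emph{side condition} of level $\delta$ is a tuple
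$\langle\delta,\rho,a,\varphi\rangle$ in which $\delta<\rho<\omega_1$, $\rho$
is a limit ordinal, $a\in M$ is a subset of $X$ of order type less than $\rho$,
and $\varphi$ is a finite set of nodes of level $\delta$. The poset $\PP$
consists of all $p=\langle D,t,f,\Sigma\rangle$ such that

(1) $D$ is a finite subset of $\omega_1$ containing $0$, and $t$ is a finite
partially ordered set of nodes with levels in $D$. Each node of $t$ has exactly
one predecessor on each lower level in $D$, and no other predecessors.

(2) If $s<s'$ in $t$, then $s$ and $s'$ have the same type and
$\rk(s)\leq\rk(s')$. If $s'$ is tame, then $\rk(s)$ is less than the level of
$s'$.

(3) $f$ maps a finite set $F\subseteq X$ to nodes of $t$ of level $\max D$,
preserving types. For $\alpha\in D$ we write $f(x,\alpha)$ for the node
$\leq f(x)$ of level $\alpha$.

(4) $\Sigma$ is a finite set of side conditions. If
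$\langle\delta,\rho,a,\varphi\rangle\in\Sigma$, then $\delta\in D$, and the
nodes $f(x,\delta)$ for $x\in F\cap a$ are tame, pairwise distinct and outside
$\varphi$. Moreover, no member of $\Sigma$ has its level in $(\delta,\rho]$.

\noindent We write $D_p,t_p,f_p,F_p,\Sigma_p$ for the components. Let $q\leq p$
if $D_p\subseteq D_q$, $F_p\subseteq F_q$, $\Sigma_p\subseteq\Sigma_q$, $t_p$
is a suborder of $t_q$, and $f_q(x,\alpha)=f_p(x,\alpha)$ for $x\in F_p$ and
$\alpha\in D_p$.

A node is \emph{fresh} if it occurs in none of the conditions under discussion.
Two operations preserve (2). To \emph{fill in} missing levels between a node
and a predecessor $s$, we insert a chain of fresh wild nodes, the one of level
$\beta$ having rank $\max(\beta,\rk(s))$. To \emph{continue} a node $s$, we put
above it a chain of fresh nodes with ranks given by the same formula. These may
be chosen wild, or tame at any levels greater than $\rk(s)$.

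Thus any level can be added to a condition. So can any node or point, using a
fresh chain of tame nodes whose ranks equal their levels. A generic filter
therefore makes the nodes of type $\sigma$ into an $\omega_1$--tree $T^\sigma$,
thin if $\sigma$ is thin, provided that $\omega_1$ is preserved. The points $x$
of type $\sigma$ give distinct branches $b_x$ of $T^\sigma$.

A \emph{frame} is a pair $A=\langle I,Y\rangle\in M$ with $I\subseteq\Theta$
and $Y\subseteq X_I$. For finite $F\subseteq X_I$ let
$A+F=\langle I,Y\cup F\rangle$, and write $A+y$ for $A+\{y\}$. Let
$\PP_A\subseteq\PP$ be the poset defined from $I$ and $Y$ in place of $\Theta$
and $X$. For $q\in\PP$ define $q|A\in\PP_A$ by keeping $D_q$, the nodes with
types in $I$, and $f_q\res Y$. Each side condition
$\langle\delta,\rho,a,\varphi\rangle$ is replaced by
$\langle\delta,\rho,a\cap Y,\varphi'\rangle$, where $\varphi'$ consists of
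those nodes in
\[\varphi\cup\{f_q(x,\delta):x\in(F_q\cap a)\smallsetminus Y\}\]
whose types are in $I$.

\begin{lemma}\label{amal}
{\rm(1)} If $r\in\PP_A$ and $r\leq q|A$, then $q$ and $r$ have a common
extension whose set of points is $F_q\cup F_r$ and whose set of side conditions
is $\Sigma_q\cup\Sigma_r$.

{\rm(2)} If $q\leq r\in\PP_A$, then $q|A\leq r$. Every extension of $q$ is
compatible with $q|A$.

{\rm(3)} In $M$, any $\kappa$ conditions include $\kappa$ pairwise compatible
ones.
\end{lemma}

\pf (1) Add to $r$ the nodes of $q$ with types outside $I$, filling in the
missing levels. For $x\in F_q\smallsetminus Y$, continue $f_q(x)$ to the top.
The side conditions of $r$ concern only points of $Y$, so they still hold. A
side condition of $q$ holds among the points of $F_q$. Its restriction belongs
to $\Sigma_r$, so it holds among the points of $F_r$. The definition of
$\varphi'$ takes care of the remaining pairs. The requirement on intervals
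holds because each pair $\langle\delta,\rho\rangle$ occurring in $q$ occurs in
$r$.

(2) Restriction to $A$ does not change the side conditions of $r$. Also, the
side conditions of $q|A$ can be added to any extension of $q$, which then
extends $q|A$.

(3) Each condition lies in $\PP_A$ for a countable frame $A$, and such a
$\PP_A$ has size at most $\omega_1$ by CH. So we may assume that these frames
form a $\Delta$--system with root $A_0$, and that all the conditions have the
same restriction to $A_0$. Let $p\in\PP_A$ and $q$ be two of them. Then
$q|A=p|A_0$. By (2), $p$ has an extension in $\PP_A$ below $q|A$, and by (1)
that extension is compatible with $q$. \qed

Consequently $\PP_A$ is a complete suborder of $\PP$. If $H$ is
$\PP_A$--generic, the quotient $\PP/H$ of conditions compatible with all
members of $H$ is $\{q:q|A\in H\}$. For generic $G\subseteq\PP$ we write
$G_A=G\cap\PP_A$.

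In Lemmas \ref{refl}--\ref{many} we force with this same poset $\PP$ over a
model $M'$, which is $M$ or a proper forcing extension of $M$. The letter $N$
denotes a countable elementary submodel of a large $H(\chi)^{M'}$. It contains
the objects fixed beforehand, and also a rank initial segment of $M$ large
enough that the posets defined below from members of $N$ belong to $N$. Put
$\delta=N\cap\omega_1$. A node belongs to $N$ exactly when its type is in $N$
and its rank is less than $\delta$.

A condition \emph{guards} $N$ if it has a side condition
$\langle\delta,\rho,a,\varphi\rangle$ with $N\cap X\subseteq a$. Each $p\in N$
has an extension which guards $N$. Indeed, cover $N\cap X$ by a countable
$a\in M$, add the level $\delta$, continue each $f_p(x)$ by a tame node, and
add $\langle\delta,\rho,a,\emptyset\rangle$ with $\rho$ large.

A condition $q$ is \emph{$N$--separated} if it has a side condition of level
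$\delta$, and the nodes $f_q(x,\delta)$ for $x\in F_q\cap N$ are pairwise
distinct and have all their $t_q$--predecessors in $N$. By tameness, a
condition which guards $N$ is $N$--separated.

\begin{lemma}\label{refl}
If $q$ is $N$--separated and $q\in E\in N$, where $E\subseteq\PP$, then $q$ is
compatible with a member of $E\cap N$. Consequently:

{\rm(1)} a condition which guards $N$ is $(N,\PP)$--generic, and $\PP$ is
proper in $M'$;

{\rm(2)} if $\dot c,\dot d\in N$ name functions on $\omega_1$, and an
$N$--separated condition forces $\dot c(\beta)\neq\dot d(\beta)$ for some fixed
$\beta$, then it does not force $\dot c\res\delta=\dot d\res\delta$.
\end{lemma}

\pf Call a side condition of $q$ \emph{low} if its level is less than $\delta$.
If $\langle\delta',\rho',a,\varphi\rangle$ is low, then $\rho'<\delta$, so $a$
has order type less than $\delta$. Let $m=|F_q\smallsetminus N|$. Let $E'$ be
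the set of $r\in E$ such that
\begin{itemize}
\item $D_q\cap\delta$ is an initial segment of $D_r$, and $t_q\cap N$ is a
suborder of $t_r$;
\item $F_q\cap N\subseteq F_r$, and $f_r(x,\alpha)=f_q(x,\alpha)$ for
$x\in F_q\cap N$ and $\alpha\in D_q\cap\delta$;
\item $F_r\smallsetminus(F_q\cap N)$ has $m$ elements, called the \emph{new}
points of $r$;
\item the pair $\langle\delta',\rho'\rangle$ of each low side condition occurs
in $\Sigma_r$.
\end{itemize}
All parameters are in $N$, so $E'\in N$. Also $q\in E'$, and the new points of
$q$ are outside $N$. By elementarity, every countable set is avoided by the new
points of some member of $E'$. Hence $N$ contains a sequence
$\langle r_i:i<\omega_1\rangle$ in $E'$ with pairwise disjoint sets of new
points $\{x_{i,j}:j<m\}$. Passing to a subsequence in $N$, we may assume that
$x_{i,j}$ increases with $i$ for each $j$.

If $a$ is the set of a low side condition, then $\{i<\delta:x_{i,j}\in a\}$ has
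order type less than $\delta$. The indecomposable ordinal $\delta$ is not a
finite union of such sets. So there is $r=r_i\in N$ whose new points avoid the
sets of all low side conditions.

We amalgamate $q$ and $r$ on the levels $D_q\cup D_r$. The common part of $t_q$
and $t_r$ is $t_q\cap N$, which is downward closed in both. The levels in
$D_r\smallsetminus D_q$ lie between $D_q\cap\delta$ and $\delta$. For
$x\in F_q\cap N$, put $f_q(x,\delta)$ above $f_r(x)$. These nodes of level
$\delta$ are distinct, so the instructions do not conflict, and they respect
the old predecessors. Below every other node of $t_q$ of level $\delta$, fill
in the missing levels. For each new point $x$ of $r$, continue $f_r(x)$ to the
top with tame nodes. Since all nodes of $r$ have rank less than $\delta$,
clause (2) of the definition of $\PP$ holds.

The sets in the side conditions of $r$ are contained in $N$, so those side
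conditions concern only points of $F_r$. The low side conditions of $q$ concern
no new point of $r$. The other side conditions of $q$ hold because the new
points were given fresh tame nodes. Finally, the intervals of $r$ lie below
$\delta$ and include the low intervals of $q$. We have obtained a common
extension.

For (1), note that every extension of a guarding condition is $N$--separated.
For (2), let $E$ be the set of conditions which force
$\dot c(\beta)\neq\dot d(\beta)$ for some fixed $\beta$. For a member of
$E\cap N$, such a $\beta$ can be found below $\delta$. \qed

\begin{lemma}\label{exact}
$\PP$ forces that every branch of $T^\sigma$ is one of the $b_x$.
\end{lemma}

\pf Suppose $p$ forces that $\dot b$ is another branch. Form a larger poset
$\PP^+$ by adding one point $y$ of type $\sigma$ to $X$, and take $N$
containing these objects. In $\PP$ choose $q\leq p$ which guards $N$ and forces
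$\dot b(\delta)=s$ and $\dot b(\delta+1)=s'$, where $s,s'\in t_q$. As $q$ is
$(N,\PP)$--generic, the predecessors of $s$ are in $N$. For the same reason,
$q$ forces $\dot b$ to differ below $\delta$ from each $b_x$ with $x\in N$. So
$s\neq f_q(x,\delta)$ for $x\in F_q\cap N$.

Add the point $y$ to $q$, letting it pass through $s$ and continue with fresh
wild nodes. No side condition concerns $y$, so this is an $N$--separated
condition in $\PP^+$. It forces $b_y\res\delta=\dot b\res\delta$ and
$b_y(\delta+1)\neq\dot b(\delta+1)$, contrary to Lemma \ref{refl}(2). \qed

In the next four lemmas $A=\langle I,Y\rangle$ is a frame, $\dot S$ is a
$\PP_A$--name for an $\omega_1$--tree, and $S$ is its value under a filter $G$
which is $\PP$--generic over $M'$. Two conditions $q_0,q_1$ guarding $N$ are
\emph{apart over $A$} if $f_{q_0}(x,\delta)\neq f_{q_1}(x',\delta)$ whenever
$x\in F_{q_0}$ and $x'\in F_{q_1}$ both belong to
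$(N\cap X_I)\smallsetminus Y$.

\begin{lemma}\label{apart}
Let $A,\dot S,\dot b\in N$. Suppose that $q_0,q_1$ guard $N$, that they are
apart over $A$, and that $q_0|A$ and $q_1|A$ are compatible. Suppose both force
that $\dot b$ is a branch of $\dot S$, with the same value at $\delta$. Then
they do not force different values on any $\dot b(\beta)$.
\end{lemma}

\pf Take two copies of $\Theta$ and of $X$, and identify them on $I$ and on
$Y$. Well order the resulting set of points so that each copy keeps its order.
Let $\PP^*\in N$ be the corresponding poset. By Lemma \ref{amal} there are
complete embeddings $\pi_0,\pi_1$ of $\PP$ onto the two copies, and they agree
on $\PP_A$.

Let $w\in\PP_A$ extend $q_0|A$ and $q_1|A$. Use Lemma \ref{amal}(1) to
amalgamate $\pi_0q_0$ with $w$. The restriction of $\pi_1q_1$ to the copy with
index $0$ is $q_1|A$, so we can amalgamate the result with $\pi_1q_1$. Call
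this condition $q^*$. Its points are those of $w$, $\pi_0q_0$ and $\pi_1q_1$.

Each point of $q^*$ in $N$ has a tame node at level $\delta$. Two such points
in the same copy have different nodes there, because of the guarding side
condition in that copy. Two such points which are not in a common copy either
have different types, or have different nodes by apartness. So $q^*$ is
$N$--separated. It forces that $\pi_0\dot b$ and $\pi_1\dot b$ are branches of
one tree which agree at $\delta$, and hence below $\delta$. Now apply Lemma
\ref{refl}(2) to $\PP^*$. \qed

\begin{lemma}\label{finite}
Every branch of $S$ in $M'[G]$ belongs to $M'[G_{A+F}]$ for some finite
$F\subseteq X_I\smallsetminus Y$.
\end{lemma}

\pf Suppose $p\in N$ forces that $\dot b\in N$ is a counterexample. Take
$q\leq p$ which decides $\dot b(\delta)$ and guards $N$ by a side condition
with level $\delta$, bound $\rho$ and set $a$. Put
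\[F=(F_q\cap N\cap X_I)\smallsetminus Y,\qquad B=A+F\in N.\]
Let $H$ be $\PP_B$--generic with $q|B\in H$. Since $\dot b$ is forced to be new
over $M'[H]$, there are $q_0,q_1\leq q$ in $\PP/H$ forcing different values on
some $\dot b(\beta)$.

Let $\varphi$ be the set of nodes of level $\delta$ in $t_{q_0}\cup t_{q_1}$,
and let $a'=a\smallsetminus(Y\cup F_q)$. Add
$\langle\delta,\rho,a',\varphi\rangle$ to $q$. The resulting condition is in
$\PP/H$: by Lemma \ref{amal}(1), $q$ can be amalgamated with any member of $H$
below $q|B$ without using a point of $a'$, and the side condition can then be
added. Extend it to $q_2\in\PP/H$ deciding $\dot b(\beta)$. Since $a'$ contains
$(N\cap X_I)\smallsetminus(Y\cup F)$, the condition $q_2$ is apart over $B$
from both $q_0$ and $q_1$. It disagrees with one of them about $\dot b(\beta)$,
contrary to Lemma \ref{apart}. \qed

\begin{lemma}\label{wide}
If $S$ is thin and $y\in X_I\smallsetminus Y$ has wide type, then every branch
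of $S$ in $M'[G_{A+y}]$ belongs to $M'[G_A]$.
\end{lemma}

\pf We may assume $\PP=\PP_{A+y}$. Suppose $p$ forces that $\dot S$ is thin and
$\dot b$ is a counterexample, where $y\in F_p$. Take $N$ containing these
objects. Extend $p$ to $q$ guarding $N$ by adding the level $\delta$ and one
side condition. Let $H$ be $\PP_A$--generic with $q|A\in H$.

Given $w\leq q|A$ in $\PP_A$ and $\delta\leq i<\omega_1$, amalgamate $q$ and
$w$ by Lemma \ref{amal}(1). Then reroute $y$: keep its nodes below $\delta$,
give it a fresh tame node of rank $i$ at level $\delta$, and continue that node
to the top. Such a node exists because the type of $y$ is wide. The side
conditions concerning $y$ have levels $\leq\delta$, so the result is a
condition. It extends $p$ and $w$ and guards $N$.

By genericity, for every such $i$ the quotient $\PP/H$ contains an extension of
$p$ guarding $N$ in which the node of $y$ at level $\delta$ has rank $i$.
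Strengthen each of these in $\PP/H$ to decide $\dot b(\delta)$. In $M'[H]$ the
level $\delta$ of the tree is countable, so two of them give the same value.
They are apart over $A$. Since $\dot b$ is new over $M'[H]$, they can be
extended in $\PP/H$ to force different values on some $\dot b(\beta)$. The
extensions are still apart, contrary to Lemma \ref{apart}. \qed

\begin{lemma}\label{many}
Let $y\in X_I\smallsetminus Y$, and suppose that in $M$ there are
$\mu\geq\kappa$ points of type $\tau(y)$ outside $Y$. If $S$ has a branch in
$M'[G_{A+y}]\smallsetminus M'[G_A]$, then $S$ has at least $|\mu|$ branches in
$M'[G]$.
\end{lemma}

\pf Let $p\in G_{A+y}$ force that the $\PP_{A+y}$--name $\dot b$ is such a
branch. Let $z\notin Y$ have type $\tau(y)$. Interchanging $y$ and $z$ is an
automorphism of $\PP$, because changing one element of a set keeps its order
type below a limit ordinal. It fixes $\PP_A$. Let $p_z$ and $\dot b_z$ be the
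images of $p$ and $\dot b$.

If $q\leq p|A$ and $z$ does not occur in $q$, then $q$ is compatible with
$p_z$. This follows from Lemma \ref{amal}(1) for the frame
$\langle\Theta,X\smallsetminus\{z\}\rangle$, to which $p_z$ restricts as $p|A$.
Split the possible $z$ into $\mu$ uncountable sets in $M$. By genericity each
of them contains some $z$ with $p_z\in G$. It remains to see that different $z$
give different branches.

Suppose $z\neq z'$ and some $q\leq p_z,p_{z'}$ forces $\dot b_z=\dot b_{z'}$.
We may assume that $q\in\PP_{A+\{z,z'\}}$ and $z,z'\in F_q$. Let $H$ be
$\PP_A$--generic with $q|A\in H$. As $\dot b_z$ is new over $M'[H]$, there are
\[r\leq q|(A+z)\mbox{ in }\PP_{A+z}/H,\qquad
r'\leq q|(A+z')\mbox{ in }\PP_{A+z'}/H\]
which assign different values to $\dot b_z(\beta)$ and $\dot b_{z'}(\beta)$ for
some $\beta$. Strengthen $r$ so that $r\leq r'|A=r'|(A+z)$, and amalgamate $r$
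with $r'$. The side conditions of $q$ can be added to the amalgam. Indeed,
their restrictions enforce all their requirements except those on the pair
$z,z'$, and those were already met in $q$. We get a common extension of $q$,
$r$ and $r'$, a contradiction. \qed

When $\kappa$ is inaccessible we collapse it with Neeman's poset $\LL$. A
\emph{model} is a countable elementary submodel of $V_\kappa$, or a set
$V_\gamma\prec V_\kappa$ with $\gamma<\kappa$ of uncountable cofinality.
Conditions are finite $\in$--chains of models which are closed under
intersections, ordered by reverse inclusion. We use the following facts. See
[N, Corollaries 2.31 and 2.32] and [HLN, \S2], in particular [HLN, Lemma 2.22]
for the chain condition.

(L1) If $Q$ is a model and $s\in\LL\cap Q$, then some extension of $s$ contains
$Q$.

(L2) If $Q\in s\in\LL$, then $s\cap Q\in\LL$. For each $t\in\LL\cap Q$
extending $s\cap Q$, the closure of $s\cup t$ under intersections is a
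condition.

(L3) $\LL$ is proper and $\kappa$--c.c., has size $\kappa$, and forces
$\kappa=\omega_2$.

\noindent The next lemma is the usual argument that quotients of $\LL$ add no
branches (see [N] and [HLN]), carried out beside a proper factor.

\begin{lemma}\label{coll}
Let $\QQ$ be proper in $M$, let $G_1\times H$ be $\LL\times\QQ$--generic, and
let $U=V_\gamma\in\bigcup G_1$. Put $M_1=M[G_1\cap U][H]$. Then every branch in
$M[G_1][H]$ of an $\omega_1$--tree of $M_1$ belongs to $M_1$.
\end{lemma}

\pf By (L2), $s\mapsto s\cap U$ projects the conditions containing $U$ onto
$\LL\cap U$. So $M[G_1][H]$ is an extension of $M_1$ by
$\LL'=\{s:U\in s,\ s\cap U\in G_1\}$.

Suppose $\langle s,q\rangle$, with $U\in s$, forces that $\dot b$ is a new
branch of a tree of $M_1$. In $M$ take a countable $N\prec H(\chi)$ containing
these objects, and put $Q=N\cap V_\kappa$ and $\delta=N\cap\omega_1$. Choose
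$\langle s',q'\rangle\leq\langle s,q\rangle$ deciding $\dot b(\delta)$, with
$Q\in s'$ and with $q'$ being $(N,\QQ)$--generic. We may assume that it is in
$G_1\times H$. Then $N[H]\cap M=N$. By (L2), every dense subset of $\LL\cap N$
is predense below $s'$, so also $N[G_1][H]\cap M=N$.

The condition $s'\cap Q$ lies in $\LL'\cap N$ and extends $s$. By the
elementarity of $N[G_1\cap U][H]$, it has extensions $t_0,t_1\in\LL'\cap N$
which force over $M_1$ different values on $\dot b(\beta)$ for some
$\beta<\delta$.

Let $v_j$ be the closure of $s'\cup t_j$ under intersections, a condition by
(L2). Each member of $v_j\cap U$ has the form $(P\cap U)\cap(P'\cap U)$ with
$P,P'\in s'\cup t_j$. Each of these two factors is $U$ or a member of
$(s'\cup t_j)\cap U$. So $v_j\cap U$ is contained in every common extension of
$s'\cap U$ and $t_j\cap U$, and hence $v_j\in\LL'$. Thus both $t_0$ and $t_1$
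are compatible with $s'$ in $\LL'$. But over $M_1$ the condition $s'$ decides
$\dot b(\delta)$, and therefore $\dot b(\beta)$. This is a contradiction. \qed

\begin{theorem}\label{thmZFC}
Assume CH in the ground model, and let $(\kappa,K,J)$ be admissible. Let
$\lambda\geq\kappa$ be any upper bound of $J$ with $\lambda^{<\kappa}=\lambda$.
Then some proper $\kappa$--c.c.\ poset forces
\[\kappa=\omega_2,\quad2^\omega=2^{\omega_1}=\lambda,\quad\SpK=K,\quad\Sp=J.\]
\end{theorem}

\pf Let $\Theta$ consist of the members of $J$ and $\lambda$ additional types.
The wide types are those in $J\smallsetminus K$. Give the type $\mu\in J$
exactly $\mu$ points, and give the additional types none. Let $\PP_1$ be $\LL$
if $\kappa$ is inaccessible, and trivial otherwise. Let $G_1\times G$ be
$\PP_1\times\PP$--generic over $M$, and put $M'=M[G_1]$.

\claim{\ref{thmZFC}.1} The product is proper and $\kappa$--c.c. In $M'[G]$ we
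have $\kappa=\omega_2$, $2^\omega=2^{\omega_1}=\lambda$, $K\subseteq\SpK$ and
$J\subseteq\Sp$.

Proof of Claim \ref{thmZFC}.1:\quad Properness, the chain condition and
$\kappa=\omega_2$ follow from (L3) and Lemmas \ref{amal}(3) and \ref{refl}(1).
The product has size $\lambda$, so $2^{\omega_1}\leq\lambda$. For each
additional type, the order between its nodes of levels $0$ and $1$ codes a
real, and by density these reals are distinct. The inclusions follow from Lemma
\ref{exact}.

\medskip

Let $S\in M'[G]$ be an $\omega_1$--tree with $\theta\geq\kappa$ branches. By
the chain condition, $S\in M'[G_A]$ for a frame $A=\langle I,Y\rangle$ with
$|I|,|Y|<\kappa$ in $M$.

\claim{\ref{thmZFC}.2} For finite $F\subseteq X_I$, the model $M'[G_{A+F}]$
contains at most $\kappa$ branches of $S$, and fewer than $\kappa$ if $\kappa$
is inaccessible in $M$.

Proof of Claim \ref{thmZFC}.2:\quad If $\kappa=\omega_2^M$, then
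$|\PP_{A+F}|\leq\omega_1$, so $2^{\omega_1}=\kappa$ in this model. Otherwise,
by (L1) and the chain condition, there is $V_\gamma\in\bigcup G_1$ with
$S\in M[G_1\cap V_\gamma][G_A]$. By Lemma \ref{coll} the branches in question
lie in $M[G_1\cap V_\gamma][G_{A+F}]$. This is an extension of $M$ by a poset
of size less than $\kappa$, so it satisfies $2^{\omega_1}<\kappa$.

\claim{\ref{thmZFC}.3} $\theta\in J$, and $\theta\in K$ if $S$ is thin.

Proof of Claim \ref{thmZFC}.3:\quad By Lemma \ref{finite}, for each branch $b$
there is a minimal finite $F(b)\subseteq X_I\smallsetminus Y$ with
$b\in M'[G_{A+F(b)}]$. If all $F(b)$ are empty, the previous claim shows that
$\kappa=\omega_2^M$ and $\theta=\kappa\in K$.

Otherwise let $y\in F(b)$, and apply Lemmas \ref{wide} and \ref{many} to the
frame $A+(F(b)\smallsetminus\{y\})$. They show that $\tau(y)\leq\theta$, and
that $\tau(y)\in K$ if $S$ is thin. Let $\nu$ be the supremum of
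$\{\mu\in I\cap K:\mu\leq\theta\}$ if $S$ is thin, and of
$\{\mu\in I\cap J:\mu\leq\theta\}$ if it is not. By admissibility $\nu$ belongs
to $K$ or to $J$, respectively. There are at most $\nu$ possibilities for
$F(b)$. Hence $\nu\leq\theta\leq\nu\cdot\kappa=\nu$. \qed

\bigskip

\noindent{\bf Concluding remarks}.\quad (1) The hypotheses on $K$, $J$ and
$\lambda$ are exact. Suppose that a $\kappa$--c.c.\ forcing preserves
$\omega_1$ and gives $\kappa=\omega_2$, $2^{\omega_1}=\lambda$, $\SpK=K$ and
$\Sp=J$. Sets of size less than $\kappa$ in $M$ have size at most $\omega_1$ in
the extension. So by Lemma \ref{nec} the closure conditions and
$\lambda^{<\kappa}=\lambda$ hold in $M$. If the forcing adds no countable
sequences, the additional hypotheses of Theorem \ref{thmCH} hold too. By the
result of [PS] quoted at the beginning, an inaccessible cardinal is needed
whenever $\omega_2\notin\SpK$.

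(2) Start with GCH and an inaccessible cardinal. For any sets
$A\subseteq B\subseteq\omega\smallsetminus2$, Theorem \ref{thmCH} gives a model
of CH in which some Kurepa tree has exactly $\aleph_n$ branches if and only if
$n\in A$, and some Jech--Kunen tree has exactly $\aleph_n$ branches if and only
if $n\in B$.

(3) Theorem \ref{thmCH} also gives a model of CH with no Kurepa trees and with
$\Sp=\{\aleph_{\omega_1},\aleph_{\omega_1+2}\}$. So a member of $\Sp$ of
cofinality $\omega_1$ need not bring its successor with it. A remark in [PS]
proposes diagonal products of $\omega_1$ Jech--Kunen trees as a source of
further Jech--Kunen trees. Such a product, however, has $2^{\omega_1}$
branches.

(4) By Theorem \ref{thmZFC} it is consistent that $\Sp=\{\aleph_\omega\}$, with
or without Kurepa trees. Under CH this is impossible. The same theorem gives
models in which $\Sp$ is nonempty and has no largest element.

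(5) Our models satisfy $2^\omega=\omega_1$ or $2^\omega=2^{\omega_1}$. We have
not determined which pairs are compatible with a prescribed value of $2^\omega$
strictly between $\omega_1$ and $2^{\omega_1}$.

\end{document}
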